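\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\p}{\mathbb{P}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Chow}{\operatorname{Chow}}

\begin{document}
\title[Geometric quotients for quasi-unsplit families]{On geometric quotients for quasi-unsplit families of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14A20, 32C15}

\begin{abstract}
Let $V$ be a covering and quasi-unsplit family of rational curves on a $\Q$-factorial projective $n$-fold with canonical singularities. We show that the quotient by chains of curves of $V$ exists as an algebraic space as soon as the corresponding contraction exists on the normalization of the base locus. In particular it exists when the general equivalence class has dimension at least $n-4$, hence on every fivefold. This bound is optimal. Even when $V$ spans an extremal ray, the quotient can be non-projective in dimension five, and it can fail to exist as a complex space in dimension six. It can also fail to exist on a smooth variety.
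\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $X$ be a normal complex projective variety of dimension $n$. Let $V$ be a \emph{covering family of rational 1-cycles} on $X$, that is, an irreducible closed subset of $\Chow(X)$ whose members have rational components and fill up $X$. We call these components \emph{$V$-curves}. Chains of $V$-curves define an equivalence relation on $X$, whose classes we call \emph{$V$-classes}. By a theorem of Campana \cite{Ca}, the general $V$-classes are the fibers of an almost holomorphic map $q\colon X\dashrightarrow Y$. We write $f_V$ for their dimension. The family is \emph{quasi-unsplit} if the numerical classes of all $V$-curves lie on one half-line $\R_{\geq0}[V]$.

Bonavero, Casagrande and Druel \cite{BCD} studied when quasi-unsplitness allows one to replace $q$ by a morphism. For $X$ $\Q$-factorial with canonical singularities and $f_V\geq n-3$, they proved that $\R_{\geq0}[V]$ is an extremal ray, and that the fibers of its Mori contraction are exactly the $V$-classes. They obtained the same conclusion for $\Q$-factorial toric varieties.

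\medskip

\noindent{\bf Question.} For $V$ covering and quasi-unsplit, are the $V$-classes the fibers of a morphism defined on all of $X$?

\medskip

We do not require the target to be projective. By a \emph{geometric quotient} for $V$ we mean a holomorphic map from $X$ onto a normal complex space $Q$ whose fibers are the $V$-classes. Such a $Q$ is Moishezon, so it is a proper algebraic space and the map is algebraic \cite[Theorem 7.3]{Ar}.

Suppose that $X$ is $\Q$-factorial and $V$ is quasi-unsplit. The $V$-classes of dimension greater than $f_V$ then form a closed subset $B$ of codimension at least two, the \emph{base locus}, and the quotient exists on $X\setminus B$ (see Section 2). Our first result holds in every dimension.

\begin{thm}\label{criterion}
Let $X$ be a $\Q$-factorial complex projective variety with canonical singularities, and $V$ a covering and quasi-unsplit family of rational 1-cycles on $X$. Let $\nu\colon B^\nu\to B$ be the normalization of the base locus. The following are equivalent:
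\begin{enumerate}[$(i)$]
\item $V$ has a geometric quotient;
\item there is a holomorphic map from $B^\nu$ to a complex space which contracts an irreducible curve $C$ if and only if $\nu(C)$ lies in a $V$-class.
\end{enumerate}
\end{thm}

Condition $(ii)$ says nothing about the infinitesimal neighborhoods of $B$, or about the way its branches are glued. A priori the gluing could produce infinite chains of fibers, hence $V$-classes which are not closed. The main step of the proof excludes this.

When the $V$-classes in $B$ depend on at most one parameter, $(ii)$ always holds. This gives an unconditional statement.

\begin{thm}\label{main}
Let $X$ be a $\Q$-factorial complex projective variety of dimension $n$ with canonical singularities, and $V$ a covering and quasi-unsplit family of rational 1-cycles on $X$.

If $f_V\geq n-4$, or more generally if $\dim B\leq f_V+2$, then $V$ has a geometric quotient.
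\end{thm}

\begin{cor}
On a $\Q$-factorial projective variety of dimension at most five with canonical singularities, every covering and quasi-unsplit family of rational 1-cycles has a geometric quotient.
\end{cor}

One might expect that, once $\R_{\geq0}[V]$ is known to be extremal, its Mori contraction is the quotient. This is false. Let $\pi\colon X\to S$ be an elementary Mori contraction with general fiber $\p^1$, and let $V_\pi\subset\Chow(X)$ be the closure of the set of general fibers. Then $V_\pi$ is covering and quasi-unsplit, it spans an extremal ray, and $f_{V_\pi}=1$.

\begin{thm}\label{examples}
There are elementary Mori contractions $\pi\colon X\to S$ of projective varieties, with general fiber $\p^1$, of each of the following kinds:
\begin{enumerate}[$(i)$]
\item $X$ is a $\Q$-factorial terminal fivefold, and the geometric quotient for $V_\pi$ is not projective;
\item $X$ is a $\Q$-factorial terminal sixfold, and $V_\pi$ has no geometric quotient;
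\item $X$ is smooth of dimension $13$, and $V_\pi$ has no geometric quotient.
\end{enumerate}
\end{thm}

Thus $f_V\geq n-3$ is the optimal bound for a projective quotient, and $f_V\geq n-4$ is the optimal bound for a quotient in complex spaces. We do not determine the least dimension of a smooth example, and we do not treat the question of extremality raised in \cite{BCD}. For results on the latter for families of lines, see \cite{NO}.

\medskip

Theorem \ref{criterion} is similar in spirit to Keel's theorem \cite{Ke} and to Koll\'ar's gluing theory \cite[Chapters 5 and 9]{Ko}, but here there is no nef divisor to start from. We adapt the proof of the Koll\'ar--Shokurov connectedness theorem \cite[Theorem 5.48]{KM} to a possibly infinite chain of fibers. Hacon and Xie \cite{HX} use multiplier ideals in a related way to extend contractions defined by nef classes. The last step applies Fujiki's theorem \cite{Fu} to a thickened divisor, as in the work of H\"oring and Peternell \cite{HP}.

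The examples rest on the fact that an elementary contraction need not be elementary over a small analytic open subset of its target. This phenomenon appears in Kachi's study \cite{Ka} of contractions from smooth fourfolds to threefolds, where the isolated two-dimensional fibers are nevertheless connected by limit conics.

\section{Set-up on the rational quotient}

\noindent In Sections 2--4, $X$ and $V$ are as in Theorem \ref{criterion}, and ``class'' means $V$-class. The graph of $V$-equivalence is a countable union of closed subvarieties of $X\times X$.

Let $Y$ be the normalization of the closure in $\Chow(X)$ of the set of general classes, and let $Z$ be the normalization of the universal cycle. We have morphisms
$$Y\xleftarrow{\ p\ }Z\xrightarrow{\ e\ }X,$$
where $e$ is birational, $q=p\circ e^{-1}$, and the fibers of $p$ are connected of dimension $f_V$. Let $B$ be the image in $X$ of the exceptional locus of $e$, so that $\dim B\leq n-2$. We use the following results of \cite{BCD}, numbered as in the arXiv version.

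\begin{enumerate}[(a)]
\item Each $e(p^{-1}(y))$ lies in a class. Every curve contained in a class has its numerical class in $\R_{\geq0}[V]$ (Lemma 1 and Remark 1).
\item $B$ is a union of classes, and each of them contains a closed subvariety of dimension $f_V+1$. The other classes are the fibers of $q$ on $X\setminus B$ (Proposition 1 and its proof).
\item Let $H_1,\dots,H_l$ be general members of a very ample linear system on $Y$, with no common point. The divisors $\widehat H_i=e_*p^*H_i$ satisfy $\widehat H_i\cdot[V]=0$ and $\bigcap_i\widehat H_i=B$ (proof of Proposition 1).
\item $K_X\cdot[V]<0$ (proof of Theorem 4).
\item If $\R_{\geq0}[V]$ is extremal, then $B$ is the union of the fibers of its contraction which have dimension greater than $f_V$ (Proposition 4).
\end{enumerate}

If $B$ is empty, $q$ is the geometric quotient. We assume from now on that $B\neq\emptyset$.

\begin{lemma}\label{divisor}
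There are a Cartier divisor $D$ on $X$, an ample Cartier divisor $L$ on $Y$, and an effective Cartier divisor $N$ on $Y$ such that
$$D\cdot[V]=0,\qquad e^*D\sim p^*(L+N),\qquad p^{-1}(\Supp N)=e^{-1}(B).$$
\end{lemma}

\begin{proof}
Take $H_i$ as in (c). The $\Q$-Cartier divisor $E=e^*\widehat H_i-p^*H_i$ does not depend on $i$. Near any point of $Z$ it equals some $e^*\widehat H_i$, so it is effective, and its support is $e^{-1}(B)$. By (a) it is numerically trivial on the fibers of $p$.

Since $p$ is equidimensional, every component of $E$ maps onto a prime divisor of $Y$. Cut $Z$ down to a surface fibered over a general complete intersection curve in $Y$. Zariski's lemma then shows that $E=p^*N$ in codimension one, for an effective $\Q$-divisor $N$ on $Y$.

We check that $N$ is $\Q$-Cartier at a given point $y$. The intersection $Z'$ of $f_V$ general very ample divisors of $Z$ is finite over a neighborhood of $y$. Over a smaller neighborhood, some multiple $kE|_{Z'}$ is the divisor of a function. The norm of this function has divisor $k\deg(Z'/Y)\,N$.

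It remains to multiply $\widehat H_1$, $H_1$ and $N$ by a sufficiently divisible integer.
\end{proof}

Fix a projective log resolution $\mu\colon W\to X$ which factors through $Z$. Let $G_j$ be its exceptional prime divisors, numbered so that $\mu^{-1}(B)=G_1\cup\dots\cup G_r$. Write
$$K_W=\mu^*K_X+\sum k_jG_j,\qquad \mu^*D\sim M+\sum m_jG_j,$$
where $M$ and $\sum m_jG_j$ are the pull-backs of $L$ and $N$. Thus $M$ is nef, $k_j\geq0$, and $m_j>0$ exactly when $j\leq r$.

By (d) there is an ample $\Q$-divisor $A$ on $X$ with $(K_X+A)\cdot[V]=0$. As $X$ is $\Q$-factorial, we can choose rational numbers $0<\varepsilon_j<1$ such that $\mu^*A-\sum\varepsilon_jG_j$ is ample. After a small perturbation, the progressions $(k_j-\varepsilon_j+\Z)/m_j$, for $j\leq r$, are pairwise disjoint. For rational $c\geq0$, set
$$P(c)=\sum_j\lceil k_j-\varepsilon_j-cm_j\rceil\,G_j.$$
Then
\begin{equation}\label{num}
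P(c)\equiv K_W+\Theta(c)+\Big(\mu^*A-\sum\varepsilon_jG_j+cM\Big)-\mu^*(K_X+A+cD),
\end{equation}
where $\Theta(c)=P(c)-\sum(k_j-\varepsilon_j-cm_j)G_j$ has coefficients in $[0,1)$.

The relative Kawamata--Viehweg theorem gives $R^1\mu_*\ol_W(P(c))=0$. The divisor $P(0)$ is effective and exceptional. Hence $\mathcal J_c:=\mu_*\ol_W(P(c))$ is an ideal sheaf, and
\begin{equation}\label{push}
\mu_*\big(\ol_W(P(0))/\ol_W(P(c))\big)=\ol_X/\mathcal J_c.
\end{equation}

As $c$ increases, $P(c)$ drops by one divisor $G_j$ at a time, with $j\leq r$. The coefficient of $G_j$ becomes negative at $c_j=(k_j+1-\varepsilon_j)/m_j$. We renumber so that $c_1<\dots<c_r$, and set
$$P_j=P(c_j)+G_j.$$
The coefficient of $G_j$ in $P_j$ is zero, and the coefficient of $G_i$ is negative exactly when $i<j$. For $c\geq c_r$, the sheaf $\ol_X/\mathcal J_c$ has support $B$.

\section{The equivalence classes in the base locus}

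\noindent We now use the classical topology and analytic sheaves. Throughout this section we assume the following.

\medskip

\noindent$(*)$ \emph{For each $j\leq r$ there is a holomorphic map $g_j\colon G_j\to C_j$ with connected fibers, onto a normal complex space, which contracts an irreducible curve if and only if its image in $X$ lies in a class.}

\medskip

A fiber of $g_j$ will be called a \emph{cell} of $G_j$. A cell is a connected projective set, so its image in $X$ lies in one class. Conversely, if $K$ is a closed algebraic subset of a class in $B$, then $g_j$ contracts each irreducible component of $\mu^{-1}(K)\cap G_j$. So $\mu^{-1}(K)$ meets only finitely many cells. In particular, every cell meets only finitely many cells.

Let $F\subseteq B$ be a class. Then $\mu^{-1}(F)$ is a union of cells, possibly infinitely many. Let $\F$ be this set with the following topology: a subset is closed if its intersection with every cell is closed. The inclusion $\F\to W$ is continuous, and a finite union of cells has its usual topology. By the finiteness just observed, the closed subset $\F\cap G_j$ is the topological disjoint union of its cells. For a sheaf $\mathcal M$ on $W$, we write $H^i(\F,\mathcal M)$ for the cohomology of its topological inverse image on $\F$. Recall that this inverse image is an exact functor.

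\begin{lemma}\label{lift}
Every section $\sigma\in H^0(\F,\ol_{G_j}(P_j))$ lifts to a compatible system of sections
$$\sigma_c\in H^0\big(\F,\ol_W(P_j)/\ol_W(P(c))\big),\qquad c\geq c_j.$$
\end{lemma}

\begin{proof}
We lift across one jump at a time. Suppose that the divisor drops by $G_i$ at the value $c$. The obstruction to lifting lies in $H^1(\F,\mathcal M)$, where $\mathcal M=\ol_{G_i}(P(c)+G_i)$. By proper base change,
$$H^1(\F,\mathcal M)=\prod_t\,(R^1g_{i*}\mathcal M)_t,$$
where $t$ runs over $g_i(\F\cap G_i)$.

The divisor $G_i$ does not appear in $\Theta(c)$. The term in parentheses in \eqref{num} is ample, and $\mu^*(K_X+A+cD)$ is numerically trivial on every cell, by (a). By adjunction, $\mathcal M-K_{G_i}-\Theta(c)|_{G_i}$ is therefore $g_i$-ample. The Kawamata--Viehweg theorem for projective morphisms of complex spaces \cite[\S3]{Na} gives $R^1g_{i*}\mathcal M=0$.
\end{proof}

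Fix $c\geq c_r$, and view $\sigma_c$ as a section of $\ol_W(P(0))/\ol_W(P(c))$. Let $K\subseteq F$ be a closed algebraic subset. By \eqref{push}, the restriction of $\sigma_c$ to $\mu^{-1}(K)$ is the pull-back of a unique germ of a section of $\ol_X/\mathcal J_c$ along $K$. Taking $K$ to be a point and evaluating, we get a function $\varphi\colon F\to\C$. It has three properties:
\begin{enumerate}[$\circ$]
\item $\varphi$ is constant. Indeed, taking $K$ to be a $V$-curve shows that $\varphi$ is holomorphic, hence constant, on every $V$-curve in $F$;
\item $\varphi\circ\mu$ vanishes on $\F\cap G_i$ for $i<j$, because $G_i$ has negative coefficient in $P_j$;
\item $\varphi\circ\mu$ agrees on $\F\cap G_j$ with $\sigma$, viewed as a meromorphic function on $G_j$.
\end{enumerate}

The next statement is the key step.

\begin{prop}\label{root}
Over each class $F\subseteq B$ there is exactly one pair $(j,K)$ such that $K$ is a cell of $G_j$ disjoint from $G_1\cup\dots\cup G_{j-1}$.

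Moreover $\mu^{-1}(F)$ is a finite union of cells, and the graph of $V$-equivalence is closed in $B\times B$.
\end{prop}

\begin{proof}
Such a pair exists: take the least $j$ for which $G_j$ meets $\F$, and any cell of $G_j$ in $\F$.

Let $(j,K)$ be any such pair. The divisor $P_j$ is effective near $K$. So there is a section $\sigma\in H^0(\F,\ol_{G_j}(P_j))$ equal to the function $1$ along $K$, and to $0$ along all other cells of $G_j$. Lemma \ref{lift} gives a function $\varphi$ as above, and $\varphi=1$ on all of $F$. Hence $\F$ meets no $G_i$ with $i<j$, and contains no other cell of $G_j$. This proves uniqueness. We call $K$ the \emph{root} of $F$.

A cell of $G_i$ in $\F$ which is not the root meets a cell of some $G_{i'}$ with $i'<i$. So every cell in $\F$ is joined to the root by a chain of at most $r$ cells. As each cell meets finitely many others, $\F$ has finitely many cells.

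Finally, consider the closed relation on $B$ given by the image of $\bigsqcup_j G_j\times_{C_j}G_j$. We have shown that $V$-equivalence on $B$ is its $2r$-fold composite. This is closed because $B$ is compact.
\end{proof}

It follows that every class $F\subseteq B$ is compact, and has a basis of open neighborhoods in $B$ which are unions of classes. Also, $\F$ has its usual topology. So the sections $\sigma_c$ of Lemma \ref{lift} give a compatible system of germs of sections of $\ol_X/\mathcal J_c$ along $F$. We call such a system a \emph{formal function along $F$}.

\begin{prop}\label{functions}
Let $F\subseteq B$ be a class. There are formal functions $\varphi_1,\dots,\varphi_k$ along $F$, and an open neighborhood $U$ of $F$ in $B$ which is a union of classes, such that the induced map $\Phi\colon U\to\C^k$ has the following properties:
\begin{enumerate}[$(i)$]
\item $\Phi^{-1}(0)=F$;
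\item the connected components of the fibers of $\Phi$ are the classes in $U$.
\end{enumerate}
\end{prop}

\begin{proof}
For each of the finitely many cells $g_j^{-1}(t)$ over $F$, choose a small neighborhood $\Delta_{j,t}$ of $t$ in $C_j$. Choose finitely many holomorphic functions $h$ on $\Delta_{j,t}$ whose common zero set is
$$\{t\}\cup\big(\Delta_{j,t}\cap g_j(G_j\cap(G_1\cup\dots\cup G_{j-1}))\big).$$
After replacing $h$ by a power, $h\circ g_j$ is a section of $\ol_{G_j}(P_j)$ along $g_j^{-1}(t)$. Extend it by zero to the other cells of $G_j$ over $F$, and apply Lemma \ref{lift}. We get a formal function $\varphi$ with $\varphi\circ\mu=h\circ g_j$ near $g_j^{-1}(t)$ in $G_j$. Let $\varphi_1,\dots,\varphi_k$ be all the formal functions so obtained.

For $U$ small, $\Phi$ is holomorphic on $U$, hence constant on each class. It vanishes on $F$ because $h(t)=0$. Let $F'\neq F$ be a class in $U$, and let $g_j^{-1}(t')$ be its root. Since $U$ is small, $t'$ lies in some $\Delta_{j,t}$, as close to $t$ as we wish. We have $t'\neq t$, and the root misses $G_1\cup\dots\cup G_{j-1}$. So some $h$ does not vanish at $t'$, and $\Phi(F')\neq0$. This proves $(i)$.

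Near each cell $g_j^{-1}(t)$ over $F$, the map $\Phi\circ\mu$ factors through a holomorphic germ $(C_j,t)\to(\C^k,0)$. By $(i)$ this germ has an isolated zero, so it is finite. After shrinking $U$, every fiber of $\Phi$ is thus a finite union of classes. Classes are compact, connected and pairwise disjoint, which gives $(ii)$.
\end{proof}

\section{Construction of the geometric quotient}

\noindent We use Fujiki's blowing down theorem \cite[Theorem 2]{Fu}, which reads as follows. \emph{Let $N'$ be an effective Cartier divisor in a complex space $\Omega$, and $g\colon N'\to N''$ a proper surjective holomorphic map. Assume that $\ol_{N'}(-N')$ is $g$-ample and that $R^1g_*\ol_{N'}(-iN')=0$ for all $i>0$. Then $g$ extends to a proper surjective map from $\Omega$ to a complex space containing $N''$, which is an isomorphism between the complements of $N'$ and $N''$.}

\begin{prop}\label{quotient}
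If $(*)$ holds, then $V$ has a geometric quotient.
\end{prop}

\begin{proof}
For a class $F\subseteq B$, set $N_F=p(e^{-1}(F))$. By (a) we have $e^{-1}(F)=p^{-1}(N_F)$, and the compact connected sets $N_F$ form a partition of $\Supp N$. We will contract them in $Y$. Fix $F$, and take $\varphi_1,\dots,\varphi_k$ as in Proposition \ref{functions}.

\medskip

\noindent\emph{Step 1: for every $m>0$, the $\varphi_i$ descend to holomorphic functions on the subspace $mN\subset Y$ near $N_F$.}

Given $m'$, we have $\mathcal J_c\ol_Z\subseteq\ol_Z(-m'p^*N)$ for $c\gg0$. So the $\varphi_i$ define functions on $m'p^*N$ near $p^{-1}(N_F)$.

Let $\mathcal T\subseteq R^1p_*\ol_Z$ be the subsheaf of sections supported on $N$. It is annihilated by $\ol_Y(-m_0N)$ for some $m_0$. Since $p_*\ol_Z=\ol_Y$, we have exact sequences
$$0\to\ol_{mN}\to p_*\ol_{mp^*N}\to\mathcal T\otimes\ol_Y(-mN).$$
The map on the last terms from level $m+m_0$ to level $m$ is zero. So it suffices to take $m'=m+m_0$.

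We obtain holomorphic maps $\Phi_m$ from neighborhoods of $N_F$ in $mN$ to $\C^k$. Their underlying continuous maps agree near $N_F$.

\medskip

\noindent\emph{Step 2: the contraction exists near $N_F$.}

The fiber $\Phi_1^{-1}(0)=N_F$ is compact. So after shrinking, $\Phi_1$ is proper over a ball centered at $0$. Every curve $\gamma\subseteq N_F$ is the image of a curve in $e^{-1}(F)$, so Lemma \ref{divisor} and (a) give $-N\cdot\gamma=L\cdot\gamma$. Hence $-N$ is ample on $N_F$, and it is $\Phi_1$-ample over a smaller ball. By Serre vanishing, after shrinking again, there is an $m$ such that
$$R^1\Phi_{1*}\ol_N(-lN)=0\quad\text{for all }l\geq m.$$

For $i>0$, the sheaf $\ol_{mN}(-imN)$ has a finite filtration with quotients $\ol_N(-lN)$, where $l\geq m$. Higher direct images depend only on the underlying continuous map. Therefore $R^1\Phi_{m*}\ol_{mN}(-imN)=0$ for all $i>0$, over a small ball.

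Fujiki's theorem now applies to the divisor $mN$, in a suitable open neighborhood $\Omega$ of $N_F$ in $Y$, and to the Stein factorization of $\Phi_m$. After normalizing the target, we get a proper modification from $\Omega$ onto a normal complex space. It is an isomorphism off $N$. By Proposition \ref{functions}, its fibers in $N$ are the sets $N_{F'}$.

\medskip

\noindent\emph{Step 3: conclusion.}

Let $Q$ be the topological quotient of $Y$ obtained by collapsing each $N_F$ to a point, with the direct image of $\ol_Y$ as structure sheaf. It is Hausdorff by Proposition \ref{root}. By Step 2 it is a normal complex space. The map $Z\to Y\to Q$ is constant on the fibers of $e$, and $e_*\ol_Z=\ol_X$. So it induces a holomorphic map $X\to Q$. Its fibers are the classes, by (b) and by construction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Clearly $(i)$ implies $(ii)$. Assume $(ii)$. By Proposition \ref{quotient} it is enough to prove $(*)$.

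Since $\nu$ is finite and surjective, there is a finite Galois cover $G'\to G_j$, with $G'$ normal, such that $G'\to B$ lifts to $B^\nu$. Compose this lift with the map in $(ii)$, and let $G'\to C'$ be the Stein factorization. It contracts exactly the curves whose image in $X$ lies in a class. This condition is Galois invariant, so the Galois group permutes the fibers and acts on $C'$. Passing to quotients gives $g_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f_V\geq n-4$, then $\dim B\leq n-2\leq f_V+2$. So assume that $\dim B\leq f_V+2$. We prove $(*)$ for $G=G_j$. If $\mu(G)$ lies in one class, the constant map works. Suppose that it does not.

Embed $X$ in a projective space, and let $\Lambda$ be the section of $B$ by a general linear subspace of codimension $f_V+1$. Then $\dim\Lambda\leq1$, and $\Lambda$ meets every class in $B$, by (b). The pairs $(x,\lambda)\in G\times\Lambda$ with $\mu(x)$ equivalent to $\lambda$ form a countable union of closed subvarieties, which maps onto $G$. One of these subvarieties therefore maps onto $G$. Its image in $\Lambda$ is not a point; let $\Lambda_0$ be the normalization of that image.

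We obtain an irreducible subvariety $\Xi\subseteq G\times\Lambda_0$ which maps onto both factors, and each fiber $\Xi_\lambda\subseteq G$ maps into a class. Since $\mu(G)$ is not in one class, $\Xi$ is a divisor, and some two of the $\Xi_\lambda$ are disjoint.

In particular, no point of $G$ lies on every $\Xi_\lambda$. So $\Xi$ is finite and flat over $G$, of some degree $d$, and defines a nonconstant morphism $G\to\operatorname{Sym}^d\Lambda_0$. The set $\Xi_\lambda$ is the inverse image of the ample divisor $\lambda+\operatorname{Sym}^{d-1}\Lambda_0$. As two of these sets are disjoint, the image of $G$ is a curve.

Let $g_j\colon G\to C_j$ be the Stein factorization. Each fiber lies in some $\Xi_\lambda$, so it maps into a class. A curve which is not contracted meets every fiber. It cannot map into a class, since otherwise all of $G$ would. This proves $(*)$, and Proposition \ref{quotient} applies.
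\end{proof}

\section{The examples: proof of Theorem \ref{examples}}

\noindent We construct fibrations over a base $S$ which is $\Q$-factorial, but is not analytically $\Q$-factorial along a curve $\Sigma$. The fiber over a general point of $\Sigma$ will split into infinitely many classes, while one special fiber will be a single class.

Let $T=(\C^*)^4/\C^*$. Its characters are the vectors of $\Z^4$ with sum zero, and the symmetric group $\mathfrak S_4$ acts on it. A transitive subgroup of $\mathfrak S_4$ fixes no nonzero character. Let $T_1\simeq\C^*$ be the image in $T$ of the first factor.

\medskip

\noindent\emph{Step 1: the bases.}

We construct a finite group $\Gamma$, with a homomorphism onto a transitive subgroup of $\mathfrak S_4$, and a smooth variety $R$ with an action of $T\rtimes\Gamma$. There will be a good quotient $\widetilde S=R/\!/T$ on which $\Gamma$ acts freely, and $S=\widetilde S/\Gamma$ will have the following properties:
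\begin{enumerate}[$\circ$]
\item $S$ is $\Q$-factorial, and $T$ acts freely over the complement of a nonempty smooth curve $\Sigma\subset S$;
\item each point of $\Sigma$ is the image of a closed orbit with stabilizer $T_1$, whose slice representation has coordinates $s,u_1,\dots,u_a,w_1,\dots,w_b$ of weights $0,d_1,\dots,d_a,-1,\dots,-1$.
\end{enumerate}
We need two cases.

\smallskip

\emph{Case A: $S$ is affine of dimension $5$, $(d_i)=(1,2)$ and $b=3$.}
Let $\Gamma=\Z/4$. Take $\C^8$ with coordinates whose weights are the cyclic shifts of $(2,-1,-1,0)$ and of $(-1,1,0,0)$, and let $\Gamma$ permute the coordinates accordingly. The three coordinates $v_1,v_2,v_3$ of weights
$$(0,2,-1,-1),\quad(0,-1,1,0),\quad(0,0,-1,1)$$
are fixed by $T_1$, and the other five have $T_1$-weights $1,2,-1,-1,-1$. The monomial $\tau=v_1v_2^2v_3$ is $T$-invariant, and
$$\{\tau\neq0\}\simeq T\times^{T_1}(\C^*\times\C^5).$$
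Over the quotient of this open set, $T$ acts freely except along the curve $\C^*\times\{0\}$. The four $\Gamma$-translates of this curve are disjoint, because their closed orbits have different stabilizers. Let $S$ be a small affine neighborhood, in $(\C^8/\!/T)/\Gamma$, of a point in the image of the curve. Let $R$ be its inverse image in $\C^8$.

A prime divisor of $S$ gives a $T\rtimes\Gamma$-invariant hypersurface in $\C^8$. The $T$-weight of its equation is fixed by $\Gamma$, hence zero. So a power of the equation descends to $S$, and $S$ is $\Q$-factorial.

\smallskip

\emph{Case B: $S$ is projective of dimension $12$, $a=b=6$ and all $d_i=1$.}
For $i<j$, let $\p^1_{ij}$ be the corresponding coordinate line in $\p^3$, and set $R_0=\prod_{i<j}(\p^1_{ij})^4$. The group $\Gamma=\mathfrak S_4\times\Z/4$ permutes the $24$ factors transitively. Form the quotient $R_0/\!/T$ using the natural linearization of $-K_{R_0}$. Choose a smooth connected projective variety $E$ with a free action of $\Gamma$ \cite{Se}, and set
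$$S'=\big((R_0/\!/T)\times E\big)/\Gamma.$$

A prime divisor of $S'$ gives a $T\rtimes\Gamma$-invariant divisor in $R_0\times E$. By transitivity, twice its class is the sum of a multiple of $-K_{R_0}$ and a class from $E$. Its $T$-linearization differs from the natural one by a character fixed by $\Gamma$, so the two agree. Hence a multiple of the divisor descends to a Cartier divisor, and $S'$ is $\Q$-factorial.

The stabilizer of a point of $R_0$ is defined by equations $t_i=t_j$, so it corresponds to a partition of $\{1,2,3,4\}$. Stratify $S'$ by the stabilizer of the closed orbit. The codimension of a stratum is the number of factors moved by the stabilizer, minus the dimension of the stabilizer. For partitions of types $(1,3)$, $(2,2)$, $(1,1,2)$ and $(1,1,1,1)$, it is respectively $11$, $15$, $18$ and $21$.

At a semistable point fixed by $T_1$, the twelve nonzero tangent weights are $\pm1$ and have sum zero, so there are six of each sign. Closed semistable orbits with stabilizer $T_1$ do exist. To get one, place two of the four coordinates in each $(\p^1_{1j})^4$ at each fixed point, and take the remaining coordinates general.

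Let $S\subset S'$ be a general complete intersection of very ample divisors, of dimension $12$, and let $R$ be its inverse image in $R_0^{ss}\times E$. Then $S$ meets the strata of type $(1,3)$ transversally in a nonempty curve $\Sigma$, and misses the deeper strata. So $R$ is smooth and has the required slices. Finally, by a theorem of Ravindra and Srinivas \cite{RS}, restriction to a general very ample divisor is an isomorphism on class groups, for normal projective varieties of dimension at least four. Hence $S$ is $\Q$-factorial.

\medskip

\noindent\emph{Step 2: the equations.}

Let $\p^5$ have homogeneous coordinates whose weights are the six permutations of $(\frac12,\frac12,-\frac12,-\frac12)$. Then $T\rtimes\Gamma$ acts on $\p^5$, and $\ol(2)$ is linearized. Let $\mathcal P$ be the resulting quotient of $R\times\p^5$ by $T\rtimes\Gamma$, relative to $S$. It is projective over $S$.

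Let $\eta_i$ be the vector with entry $-\frac32$ in place $i$ and $\frac12$ elsewhere. Consider systems $f=(f_1,\dots,f_4)$, where $f_i$ is a linear form on $\p^5$ with coefficients in $\ol_R$, of total weight $\eta_i$, and where $\Gamma$ permutes the $f_i$ as it permutes the $\eta_i$. These systems are the sections of a coherent sheaf $\mathcal E$ on $S$. Locally analytically over $S\setminus\Sigma$, the space $\mathcal P$ is a $\p^5$-bundle and $\mathcal E$ is the sheaf of all $4\times6$ matrices.

Near a point of $\Sigma$, Luna's slice theorem \cite{Lu} reduces everything to the action of $T_1$ on the slice. There $\p^5$ has coordinates $x_1,x_2,x_3$ of weight $-\frac12$ and $z_1,z_2,z_3$ of weight $\frac12$. Since $\Gamma$ acts freely on $\widetilde S$, it imposes no local condition. So $f_1$ is an arbitrary form of weight $-\frac32$, and $f_2,f_3,f_4$ are arbitrary forms of weight $\frac12$.

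The invariant monomials $x_iz_j$, $z_i^2w_j$ and $x_i^{2d_j}u_j$ show that the semistable locus is
\begin{equation}\label{stable}
(u,z)\neq0\quad\text{and}\quad(w,x)\neq0.
\end{equation}
On this locus $T_1$ acts freely, with one exception: in case A the stabilizer is $\pm1$ along $\{u_1=0,\ w=0,\ z=0\}$. The fiber of $\mathcal P$ over a point of $\Sigma$ is given by fixing $s$ and requiring that $u=0$ or $w=0$.

Fix $y_0\in\Sigma$, with $s(y_0)=0$. Put
$$
\begin{array}{lll}
\text{case A:}&\theta=0,&\ell=u_1x_1+u_2(w_1x_2+w_2x_3),\\[2pt]
\text{case B:}&\theta=w_4^2+w_5^2+w_6^2,\quad&\ell=u_1x_1+u_2x_2+u_3x_3.
\end{array}
$$
In case B, twist $\mathcal E$ by a high power of an ample line bundle. Choose a section $f$ which, modulo $\mathfrak m_{y_0}^2\mathcal E$, is given by
\begin{equation}\label{model}
f_1=w_1x_1+w_2x_2+w_3x_3+\theta z_1,\quad f_2=sz_1+\ell,\quad f_3=z_2,\quad f_4=z_3.
\end{equation}
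We take $f$ general with this property, by adding a general element of a finite-dimensional space of sections generating $\mathfrak m_{y_0}^2\mathcal E$. Let $X\subset\mathcal P$ be the zero locus of $f$, let $\pi\colon X\to S$ be the projection, and set $F_0=\pi^{-1}(y_0)$.

\medskip

\noindent\emph{Step 3: $X$ is smooth in case B. In case A, after shrinking $S$ around $y_0$, it has terminal quotient singularities.}

We first check that $df_1,\dots,df_4$ are independent at the points over $F_0$. Terms in $\mathfrak m_{y_0}^2\mathcal E$ change neither these points nor the differentials there, so we may use \eqref{model}. Only $df_1$ and $df_2$ matter.

By \eqref{stable}, $df_1\neq0$, and $df_1$ involves neither $ds$ nor the $du_i$. If $z_1\neq0$, then $df_2$ involves $ds$. If $z_1=0$, then $u\neq0$, $w=0$ and $x\neq0$. In case B, $df_2$ then involves some $du_i$. In case A we have
$$df_1=\sum x_i\,dw_i,\qquad df_2=x_1\,du_1+u_1\,dx_1+u_2(x_2\,dw_1+x_3\,dw_2).$$
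These are clearly independent if $(x_1,u_1)\neq0$. Otherwise $u_2\neq0$ and $(x_2,x_3)\neq0$, and the vectors $(0,x_2,x_3)$ and $(x_2,x_3,0)$ are independent.

In case A, since $\pi$ is proper, we can shrink $S$ so that the differentials are independent everywhere on $X$. Then $X$ has dimension $6$. The locus with stabilizer $\pm1$ has dimension $3$, with coordinates $s$ and $(x_1:x_2:x_3)$. Along it $X$ is locally isomorphic to $\C^3\times(\C^3/\pm1)$, which is terminal.

In case B we use Bertini's argument over $S\setminus\{y_0\}$. Along $\{w=0\}$ we have $f_1=\sum\beta_{ij}(s)w_ix_j$ modulo terms of order two in $w$. A $6\times3$ matrix drops rank in codimension $4$, so for general $f$ the matrix $\beta$ has rank $3$ at every point of the curve $\Sigma$. Then $df_1\neq0$ along $\{w=0\}$. At all other points of $\mathcal P$ over $S\setminus\{y_0\}$, the value of $f_1$ can be varied by varying $f$. The values of $f_2,f_3,f_4$ can be varied independently everywhere over $S\setminus\{y_0\}$; near $\Sigma$ this holds because some $z_i$ or some $u_ix_j$ is nonzero. So the four equations are transversal on the universal zero locus, and the general $X$ is smooth of dimension $13$.

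\medskip

\noindent\emph{Step 4: $\pi$ is, or extends to, an elementary Mori contraction.}

Over a point $y\in\Sigma$, the forms $(f_2,f_3,f_4)$ restrict on $\{u=0\}$ to $\alpha(y)z$, for a $3\times3$ matrix $\alpha(y)$. On $\{w=0\}$ they restrict to $\alpha(y)z$ plus terms bilinear in $u$ and $x$, and $f_1$ vanishes.

The matrix $\alpha(y)$ is invertible for all but finitely many $y$. In case A we shrink $S$ so that $y_0$ is the only exception. When $\alpha(y)$ is invertible, \eqref{stable} shows that $u$ vanishes nowhere on $\pi^{-1}(y)$, and that
\begin{equation}\label{generalfiber}
[u]\colon\pi^{-1}(y)\longrightarrow\p(d_1,\dots,d_a)\quad\text{is surjective with two-dimensional fibers.}
\end{equation}
The remaining fibers over $\Sigma$ have dimension $4$ in case A, by \eqref{model}. In case B they have dimension at most $10$, which is the dimension of the fibers of $\mathcal P$ over $\Sigma$. So $\pi^{-1}(\Sigma)$ has codimension at least two in $X$.

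Over $S\setminus\Sigma$, the general matrix $f$ has rank $4-k$ in codimension $k(k+2)$, and there the fiber is $\p^{k+1}$. Hence $X$ is irreducible, and $\pi$ is a smooth $\p^1$-fibration outside a subset of codimension at least two in $X$. Since $S$ is $\Q$-factorial, every divisor on $X$ is $\Q$-linearly equivalent to the sum of a rational multiple of $K_X$ and a pull-back from $S$. So all curves contracted by $\pi$ are numerically proportional, and $K_X$-negative. This settles case B.

In case A, extend $\pi$ to a morphism $\overline X\to\overline S$ of normal projective varieties. Resolve $\overline X$ and run a minimal model program over $\overline X$ \cite{BCHM}. This makes $\overline X$ terminal and $\Q$-factorial, and does not change its open subset $X$. Next run a minimal model program over $\overline S$. By \cite[Corollary 1.3.3]{BCHM}, it ends with a Mori fiber space. A step which contracts a curve in $X$ also contracts the general fiber of $\pi$. So the birational steps leave $X$ unchanged, and the final contraction agrees with $\pi$ over $S$. This gives a terminal $\Q$-factorial projective sixfold.

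To get a fivefold, replace $S$ in case A by its intersection with a general very ample divisor of $\overline S$. This intersection is $\Q$-factorial by \cite{RS}, and it contains points of $\Sigma$ where $\alpha$ is invertible. Its inverse image in $X$ has terminal quotient singularities, and the codimension estimates above still hold. We compactify it in the same way.

We keep the notation $\pi\colon X\to S$ for these three projective contractions, and we set $V=V_\pi$. Each cycle of $V$ is connected and lies in a fiber of $\pi$.

\medskip

\noindent\emph{Step 5: if a class over a point of $\Sigma$ does not meet $\{u=0\}$, then $[u]$ is constant on it.}

Work over a small neighborhood of the point. Let $S^+$ be the quotient by $T_1$ of the open subset $\{u\neq0\}$ of the slice. It is a separated complex space, and it agrees with the local base outside $\Sigma$. The coordinates $(s,u,w)$ define a holomorphic map from $X\cap\{u\neq0\}$ to $S^+$. This map contracts the general fibers of $\pi$. By continuity it contracts every cycle of $V$ contained in $\{u\neq0\}$, which proves the claim.

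By \eqref{generalfiber}, the fiber $\pi^{-1}(y)$ is therefore not a single class when $\alpha(y)$ is invertible.

This proves part $(i)$ of the theorem. Indeed, the fivefold has a geometric quotient by Theorem \ref{main}. If that quotient were projective, it would contract every curve in $\R_{\geq0}[V]$, hence every fiber of $\pi$.

\medskip

\noindent\emph{Step 6: in the sixfold and in case B, the fiber $F_0$ is a single class.}

By (e) and (b), every class in $F_0$ contains a compact surface.

On $F_1:=F_0\cap\{u=0\}$ we can normalize $z_1=1$. By \eqref{model}, $F_1$ is the smooth quadric
$$w_1x_1+w_2x_2+w_3x_3+\theta=0\quad\text{in }\p^{b+2},$$
so it has Picard number one. It is an irreducible component of $F_0$, so a $V$-curve through a general point of $F_1$ stays in $F_1$. We obtain a covering family on $F_1$ whose cycles are supported on $V$-curves. An almost holomorphic fibration with positive-dimensional fibers on a smooth variety of Picard number one is constant. So, by (a) applied to this family, $F_1$ lies in one class $F^*$.

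On $F_0\setminus F_1$ we have $w=0$ and $u\neq0$. Write $\ell_u$ for the linear form in $x$ obtained from $\ell$ by setting $w=0$. The fiber of $F_0\setminus F_1$ over $[u]$ is
$$\Pi_u=\{(z_1:x_1:x_2:x_3)\in\p^3\mid \ell_u(x)=0,\ x\neq0\},$$
divided by $\pm1$ when $u_1=0$ in case A. By Step 5, a class in $F_0$ other than $F^*$ lies in one of these fibers.

If $\ell_u\neq0$, then $\Pi_u$ is a plane with a point removed. It contains no compact surface, so $\Pi_u\subseteq F^*$. The union of these $\Pi_u$ is an irreducible locally closed set. Since $F^*$ is a countable union of closed subvarieties, it contains the closure of this union.

If $\ell_u=0$, then $\Pi_u$ is $\p^3$ with a point removed. The closure just considered contains a punctured plane in $\Pi_u$, and this plane meets every compact surface in $\Pi_u$. So no class other than $F^*$ lies in this fiber either. Hence $F_0=F^*$.

\medskip

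\noindent\emph{Step 7: parts $(ii)$ and $(iii)$.}

Suppose that $q'\colon X\to Q$ is a geometric quotient for $V$. By Step 6, $q'(F_0)$ is a point; choose a Stein neighborhood $Q_0$ of it. For $y$ close to $y_0$, the map $q'$ sends the compact connected fiber $\pi^{-1}(y)$ into $Q_0$, hence to a point. So $\pi^{-1}(y)$ is a single class. For $y\in\Sigma\setminus\{y_0\}$ close to $y_0$, this contradicts Step 5. The proof of Theorem \ref{examples} is complete.\qed

\end{document}
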